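\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\fracn}{\tfrac{1}{n}}

\title{A Short Analysis of the Conic Programming Estimator in High-Dimensional Errors-in-variables Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study sparse linear regression when the design is observed with additive noise. Belloni, Rosenbaum and Tsybakov showed that a conic programming estimator has $\ell_q$-error of order $s^{1/q}(|\theta^*|_2+1)\sqrt{(\log p)/n}$. Their proof expands the estimating function in the unobserved matrices and controls seven stochastic terms. We give a short self-contained proof, under the same assumptions, that makes no such expansion. The estimating function is affine, and one elementary inequality for inner products controls both its value at the true parameter and its slope. We also shorten the proof of the minimax lower bound, by reducing it to ordinary linear regression.
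\end{abstract}

\section{Introduction}

Suppose that a response $y\in\R^n$ and an $n\times p$ matrix $Z$ are generated by
\begin{equation}\label{model}
y=X\theta^*+\xi,\qquad Z=X+W.
\end{equation}
Only $y$ and $Z$ are available. The vector $\xi$ and the matrix $W$ are noise, and the target $\theta^*\in\R^p$ is $s$-sparse, that is, it has at most $s$ non-zero components. The dimension $p$ may far exceed $n$. We write $|\cdot|_q$ for the $\ell_q$-norm of a vector and $|\cdot|_\infty$ for the largest absolute entry of a matrix.

The matrix uncertainty selector of \cite{RT1} adapts the Dantzig selector to this model. Its compensated version \cite{RT2} is built on the estimating function
\begin{equation}\label{S}
S(\theta)=\fracn Z^T(y-Z\theta)+\widehat D\theta,
\end{equation}
where the diagonal matrix $\widehat D$ estimates the variances of the columns of $W$. The error bounds in \cite{RT2} grow with $|\theta^*|_1$. Lasso type alternatives are studied in \cite{LW,DZ}. Belloni, Rosenbaum and Tsybakov \cite{BRT} introduced a conic programming estimator $\hat\theta$, also built on \eqref{S}. Their main theorem states that, with high probability,
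\[
|\hat\theta-\theta^*|_q\le Cs^{1/q}\sqrt{\frac{\log p}{n}}\,(|\theta^*|_2+1),
\]
and gives a corresponding bound for prediction. They also proved an almost matching lower bound. Variants of the estimator are analysed in \cite{BRT2,BKR}, and a model with random design and dependent errors in \cite{RZ}.

The proof in \cite{BRT} and the closest later one, in \cite{BRT2}, owe their length to two features.

\vspace{1mm}
\noindent$\bullet$ The noise is split into $X^TW$, $X^T\xi$, $W^T\xi$, and the diagonal and off-diagonal parts of $W^TW$. Two of these terms must be bounded a second time after multiplication by $\theta^*$. This makes seven bounds, five of them imported from \cite{RT2}.

\vspace{1mm}
\noindent$\bullet$ The terms are assembled once to show that $\theta^*$ is feasible, and again in a different way to bound $X^TX(\hat\theta-\theta^*)$.

\vspace{1mm}
Our purpose is to remove both steps. Since $S$ is affine, it is determined by $S(\theta^*)$ and its slope. Apart from $\widehat D$, every entry of either one is an inner product of two noisy vectors: a column of $Z$ against $y-Z\theta^*$, or against a column of $Z$. One concentration inequality (Lemma~\ref{lem:inner}) therefore gives
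\begin{equation}\label{star}
\Big|S(\theta)+\fracn X^TX(\theta-\theta^*)\Big|_\infty\le \mu|\theta^*|_2+\tau+3\mu|\theta-\theta^*|_1\qquad\text{for all }\theta\in\R^p,
\end{equation}
where $\mu$ and $\tau$ are the tuning constants of the estimator. The theorem follows by reading \eqref{star} at $\theta^*$ and at $\hat\theta$.

Several ingredients come from earlier work. The cone argument and the absorption step in Appendix~B are condensed from \cite{BRT,BRT2}. Differencing $S$ to obtain the corrected Gram matrix appears in the proof of Theorem~3 in \cite{RT2}, and deviation conditions on that matrix are central in \cite{LW,DZ}. The residual $y-Z\theta^*$ is kept in one piece in the self-normalised asymptotic analysis of \cite{BKR}. Lemma~\ref{lem:inner} is a Bernstein type bound proved by textbook methods, see \cite[Chapter~2]{Wai}. What we add is the reduction of the whole stochastic analysis to that one lemma, with constants precise enough for the tuning of \cite{BRT}.

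Sections \ref{sec:assump} and \ref{sec:sens} fix the setting. Section~\ref{sec:conic} states the main theorem, whose proof consists of Appendices A and B and uses no outside result. Section~\ref{sec:lower} and Appendix~C, which are independent of that proof, treat the lower bound. Statements of \cite{BRT} are numbered as in its arXiv text.

\section{Assumptions on the model}\label{sec:assump}

For $\gamma>0$, call a random variable $\eta$ \emph{$\gamma$-subgaussian} if $\E e^{h\eta}\le e^{\gamma^2h^2/2}$ for every real $h$. Such a variable has mean zero. A random vector is $\gamma$-subgaussian if its inner product with each unit vector is. Put
\[
m_2=\max_{j}\frac1n\sum_{i=1}^nX_{ij}^2,\qquad \sigma_j^2=\frac1n\sum_{i=1}^n\E W_{ij}^2,\qquad D={\rm diag}(\sigma_1^2,\dots,\sigma_p^2).
\]
The assumptions are those of \cite{BRT}.
{\it
\begin{itemize}
\item[(A1)] $X$ is non-random.
\item[(A2)] $\xi_1,\dots,\xi_n$ are independent and $\sigma$-subgaussian.
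\item[(A3)] The rows of $W$ are independent $\sigma_*$-subgaussian vectors, $\E(W_{ij}W_{ik})=0$ whenever $j\neq k$, and $W$ and $\xi$ are independent.
\item[(A4)] A diagonal matrix $\widehat D$ is available such that $\bP[\,|\widehat D-D|_\infty\ge b(\e)]\le\e$ for all $\e>0$, where $b(\e)=c_b\sqrt{\log(c_b'p/\e)/n}$ and $c_b,c_b'$ are positive constants.
\end{itemize}
}

\section{Sensitivities}\label{sec:sens}

Let $\Psi=\fracn X^TX$. For $J\subset\{1,\dots,p\}$, the vector $\Delta_J$ is obtained from $\Delta\in\R^p$ by setting to zero the coordinates outside $J$. For an integer $1\le s\le p$, $u>0$ and $1\le q\le\infty$, the $\ell_q$-sensitivity $\kappa_q(s,u)$ of \cite{GT} is the largest constant such that
\begin{equation}\label{sens}
\kappa_q(s,u)\,|\Delta|_q\le|\Psi\Delta|_\infty\qquad\text{whenever } |J|\le s \text{ and } |\Delta_{J^c}|_1\le u|\Delta_J|_1 .
\end{equation}
We need only this definition. Its relation to the Restricted Eigenvalue and Coherence conditions is described in \cite{GT,BRT}. Throughout, $1/\infty=0$.

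\section{The conic programming estimator}\label{sec:conic}

Given an arbitrary set $\Theta\subset\R^p$ and positive constants $\lambda,\mu,\tau$, let $(\hat\theta,\hat t)$ be a solution of
\begin{equation}\label{conic}
\min\big\{|\theta|_1+\lambda t:\ \theta\in\Theta,\ \ |\theta|_2\le t,\ \ |S(\theta)|_\infty\le\mu t+\tau\big\}.
\end{equation}
Fix $0<\e<1/3$, since for larger $\e$ the theorem below is empty, and set
\[
r=\sqrt{2\log(2p/\e)/n}.
\]
Written in terms of $r$, the tuning of \cite{BRT} is $\lambda\in[1/2,2]$ and
\begin{equation}\label{tuning}
\begin{aligned}
\mu&=\sigma_*\sqrt{m_2}\,r+\max(\gamma_0r,\,r^2/t_0)+\max(\gamma_2r,\,r^2/t_2)+b(\e),\\
\tau&=\sigma\sqrt{m_2}\,r+\max(\gamma_0r,\,r^2/t_0).
\end{aligned}
\end{equation}
The positive constants $\gamma_0,\gamma_2,t_0,t_2$ depend only on $\sigma$ and $\sigma_*$, and are left unspecified in \cite{BRT}. We allow any such constants with $\gamma_0\ge4\sigma\sigma_*$ and $\gamma_2\ge4\sigma_*^2$. Then
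\begin{equation}\label{mu0}
\mu\ge\mu_0:=\sigma_*(\sqrt{m_2}+4\sigma_*)\,r+b(\e),\qquad \tau\ge\tau_0:=\sigma(\sqrt{m_2}+4\sigma_*)\,r .
\end{equation}

The following is Theorem~1 of \cite{BRT}, with $1-3\e$ in place of $1-8\e$.

\begin{theorem}\label{th:main}
Let (A1)--(A4) hold, let $\theta^*\in\Theta$ be $s$-sparse, and let $1\le q\le\infty$. Take $\lambda\in[1/2,2]$ and $\mu,\tau$ as above. Suppose that, for some $c>0$ and a sufficiently small $c_1>0$,
\begin{equation}\label{hyp}
\kappa_q(s,1+\lambda)\ge cs^{-1/q}\qquad\text{and}\qquad s\le \frac{c_1}{\lambda+\lambda^{-1}}\sqrt{\frac{n}{\log(p/\e)}}.
\end{equation}
Then, with probability at least $1-3\e$, problem \eqref{conic} is feasible and each of its solutions satisfies
\begin{align}
|\hat\theta-\theta^*|_q&\le Cs^{1/q}\sqrt{\frac{\log(p/\e)}{n}}\,(|\theta^*|_2+1),\label{est}\\
\fracn|X(\hat\theta-\theta^*)|_2^2&\le Cs\,\frac{\log(p/\e)}{n}\,(|\theta^*|_2+1)^2.\label{pred}
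\end{align}
The constants $c_1$ and $C$ depend only on $c$, $m_2$ and the constants in (A2)--(A4). The result extends to every $\lambda>0$, with an additional factor $2+\lambda$ in \eqref{pred}.
\end{theorem}

We add two remarks. First, the lower bounds on $\gamma_0$ and $\gamma_2$ serve only to make $(\theta^*,|\theta^*|_2)$ feasible. Suppose that some smaller constants make this pair feasible with probability $1-6\e$, which is the property given by Lemma~3 of \cite{BRT}. Our bound \eqref{slope} does not involve the tuning and fails with probability at most $2\e$. Appendix~B then applies with $\max(\mu,\mu_0)$ in place of $\mu$, and gives \eqref{est} and \eqref{pred} for those constants too, with probability $1-8\e$.

Second, the proof of Lemma~2 in the arXiv text of \cite{BRT} uses a bound of the form $\E e^{h\eta^2}\le e^{\gamma^2h^2/2}$ for small $|h|$. This cannot hold unless $\eta=0$, because $\eta^2$ has not been centred. Lemma~\ref{lem:inner} below includes the centring.

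\section{Minimax lower bound}\label{sec:lower}

The lower bound concerns a Gaussian instance of \eqref{model}.
{\it
\begin{itemize}
\item[(A5)] $\xi$, $X$ and $W$ are independent. The entries of $\xi$ are i.i.d.\ ${\cal N}(0,\sigma^2)$ and those of $W$ are i.i.d.\ ${\cal N}(0,\sigma_*^2)$, with $\sigma,\sigma_*>0$. The rows of $X$ are i.i.d.\ ${\cal N}(0,\Sigma)$, and the eigenvalues of $\Sigma$ lie in $[\lambda_{\min},\lambda_{\max}]$ with $\lambda_{\min}>0$.
\end{itemize}
}
\noindent Let $\bP_\theta$ be the law of $(y,Z)$ when $\theta^*=\theta$, and let $\Theta(s,R)$ be the set of $s$-sparse vectors of Euclidean norm $R$. The next statement is Theorem~3 of \cite{BRT}.

\begin{theorem}\label{th:lower}
Let (A5) hold, let $2\le s\le p$ and $R>0$, and suppose that $s\log(p/s)/n\le\bar cR^2/(R^2+1)$. There is $c_2>0$, depending only on $\bar c,\sigma,\sigma_*,\lambda_{\min},\lambda_{\max}$, such that for all $1\le q\le\infty$ and every estimator $\hat T$,
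\[
\sup_{\theta\in\Theta(s,R)}\bP_\theta\Big[|\hat T-\theta|_q\ge c_2s^{1/q}\sqrt{\frac{\log(p/s)}{n}}\,(R+1)\Big]\ge\frac15 .
\]
\end{theorem}

The proof in \cite{BRT} computes the conditional law of $y$ given $Z$, whose variance depends on the direction of $\theta$. Related bounds for isotropic designs appear in \cite{LW2}, see also \cite{LiWu}. We instead split off a part of $X$ that cancels in $Z$, and reveal the rest. What remains is an ordinary regression whose noise variance is constant on $\Theta(s,R)$. A standard blockwise testing argument, in the manner of Assouad's lemma, then applies.

\section*{Appendix A. Bound on the stochastic error}

\begin{lemma}\label{lem:inner}
Let $u,v$ be random vectors in $\R^n$ such that the $n$ pairs $(u_i,v_i)$ are independent. Suppose that each $u_i-\E u_i$ is $\alpha$-subgaussian and each $v_i-\E v_i$ is $\beta$-subgaussian. Put $a=|\E u|_2/\sqrt n$ and $a'=|\E v|_2/\sqrt n$. Then, for $0<x\le1$,
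\[
\bP\Big[\fracn\big|u^Tv-\E(u^Tv)\big|>(a\beta+a'\alpha+4\alpha\beta)\,x\Big]\le2e^{-nx^2/2}.
\]
\end{lemma}

\begin{proof}
Let $U=u-\E u$, $V=v-\E v$ and $Y_i=U_iV_i/(4\alpha\beta)$. With the convention $0/0=0$,
\[
T:=\frac{u^Tv-\E(u^Tv)}{a\beta+a'\alpha+4\alpha\beta}\quad\text{is a convex combination of}\quad
\frac{V^T\E u}{a\beta},\quad \frac{U^T\E v}{a'\alpha},\quad \sum_{i=1}^n(Y_i-\E Y_i).
\]
It suffices to show that $\E e^{hT}\le e^{nh^2/2}$ for $|h|\le1$, and to apply Markov's inequality with $h=\pm x$. Since the exponential is convex, we may check this bound for each of the three variables separately. For the first two it follows at once from independence and subgaussianity.

For the third, let $g$ be an independent standard normal variable. Then
\[
\E e^{U_i^2/(4\alpha^2)}=\E e^{gU_i/(\sqrt2\alpha)}\le\E e^{g^2/4}=\sqrt2,
\]
and likewise for $V_i^2/(4\beta^2)$. As $|Y_i|$ is at most the average of these two exponents, $\E e^{|Y_i|}\le\sqrt2$. For $|h|\le1$, the exponential series now gives
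\[
\E e^{hY_i}\le1+h\E Y_i+h^2\big(\E e^{|Y_i|}-1\big)\le e^{h\E Y_i+h^2/2}.
\]
Taking the product over $i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:star}
Under (A1)--(A4) and \eqref{mu0}, if $r\le1/2$, then \eqref{star} holds with probability at least $1-3\e$.
\end{lemma}

\begin{proof}
Put $\zeta=y-Z\theta^*=\xi-W\theta^*$ and $\widehat\Psi=\fracn Z^TZ-\widehat D$. The entries of $\zeta$ are $(\sigma+\sigma_*|\theta^*|_2)$-subgaussian. By (A3), $\fracn\E(Z^T\zeta)=-D\theta^*$ and $\fracn\E(Z^TZ)=\Psi+D$. Hence
\[
S(\theta^*)=\fracn\big(Z^T\zeta-\E(Z^T\zeta)\big)+(\widehat D-D)\theta^*,\qquad
\widehat\Psi-\Psi=\fracn\big(Z^TZ-\E(Z^TZ)\big)-(\widehat D-D).
\]
Denote by $Z_j$ the columns of $Z$, so that $|\E Z_j|_2\le\sqrt{nm_2}$. Apply Lemma~\ref{lem:inner} to the $p$ pairs $(Z_j,\zeta)$ with $x=r$, and to the $p^2$ pairs $(Z_j,Z_k)$ with $x=\sqrt2\,r$. Since $e^{-nr^2/2}=\e/(2p)$, these bounds and the one in (A4) all hold outside an event of probability at most $\e+\e^2/2+\e\le3\e$. They give
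\begin{align}
|S(\theta^*)|_\infty&\le(\sqrt{m_2}+4\sigma_*)(\sigma+\sigma_*|\theta^*|_2)\,r+b(\e)|\theta^*|_2=\mu_0|\theta^*|_2+\tau_0,\notag\\
|\widehat\Psi-\Psi|_\infty&\le\sigma_*(2\sqrt{m_2}+4\sigma_*)\sqrt2\,r+b(\e)\le3\mu_0.\label{slope}
\end{align}
Now \eqref{star} follows from the identity $S(\theta)+\Psi(\theta-\theta^*)=S(\theta^*)-(\widehat\Psi-\Psi)(\theta-\theta^*)$.
\end{proof}

\section*{Appendix B. Proof of Theorem \ref{th:main}}

Let $\lambda>0$ and $\rho=\sqrt{\log(p/\e)/n}$. If $c_1\le1/2$, then $\log(p/\e)>1$ and \eqref{hyp} give $r\le2\rho\le c_1\le1/2$. In that case $\max(\mu,\tau)\le A\rho$, where $A$ depends only on $m_2$ and the constants in (A2)--(A4). We take $c_1\le\min\{1/2,\,c/(12A)\}$, so that
\begin{equation}\label{small}
6(\lambda+\lambda^{-1})\,\mu s/c\le1/2 .
\end{equation}
We work on the event of Lemma~\ref{lem:star}. Let $J$ be the support of $\theta^*$, and set
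\[
t^*=|\theta^*|_2,\qquad \Delta=\hat\theta-\theta^*,\qquad d=|\Delta_J|_1 .
\]

At $\theta=\theta^*$, inequality \eqref{star} says that $(\theta^*,t^*)$ is feasible. Thus $|\hat\theta|_1+\lambda\hat t\le|\theta^*|_1+\lambda t^*$, and the triangle inequality gives $|\Delta_{J^c}|_1+\lambda(\hat t-t^*)\le d$. Also $\hat t\ge|\hat\theta_J|_2\ge t^*-d$. Therefore
\begin{equation}\label{cone}
\hat t\le t^*+d/\lambda,\qquad |\Delta_{J^c}|_1\le(1+\lambda)d .
\end{equation}
By \eqref{sens}, \eqref{hyp} and H\"older's inequality,
\begin{equation}\label{norms}
|\Delta|_q\le\frac{s^{1/q}}{c}|\Psi\Delta|_\infty,\qquad d\le s^{1-1/q}|\Delta|_q\le\frac sc|\Psi\Delta|_\infty .
\end{equation}

At $\theta=\hat\theta$, inequality \eqref{star}, the constraint $|S(\hat\theta)|_\infty\le\mu\hat t+\tau$ and \eqref{cone} give
\[
|\Psi\Delta|_\infty\le2(\mu t^*+\tau)+\big(\lambda^{-1}+3(2+\lambda)\big)\mu d\le2(\mu t^*+\tau)+6(\lambda+\lambda^{-1})\mu d .
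\]
By \eqref{norms} and \eqref{small}, the last term is at most $\frac12|\Psi\Delta|_\infty$. Hence $|\Psi\Delta|_\infty\le4(\mu t^*+\tau)$, and a second use of \eqref{cone} and \eqref{norms} yields
\[
|\Delta|_q\le\frac4c\,s^{1/q}(\mu t^*+\tau),\qquad
\fracn|X\Delta|_2^2\le|\Delta|_1|\Psi\Delta|_\infty\le\frac{16(2+\lambda)}{c}\,s\,(\mu t^*+\tau)^2 .
\]
Since $\mu t^*+\tau\le A\rho\,(|\theta^*|_2+1)$, these are \eqref{est} and \eqref{pred}.\qed

\section*{Appendix C. Proof of Theorem \ref{th:lower}}

We use the following form of Fano's inequality \cite[Section~4.3]{GMS}. If $Q_1,\dots,Q_M$, $M\ge2$, are probability measures whose pairwise Kullback--Leibler divergences are at most $K$, and $A_1,\dots,A_M$ are disjoint events, then
\begin{equation}\label{fano}
\frac1M\sum_{j=1}^MQ_j(A_j)\le\frac1M+\sqrt{\frac{K}{\log M}} .
\end{equation}

Let $2\eta^2=\min(\lambda_{\min},\sigma_*^2)$, and let $H$ be an $n\times p$ matrix with i.i.d.\ ${\cal N}(0,\eta^2)$ entries. A row of $(H,-H)$ has covariance at most $2\eta^2I$, while a row of $(X,W)$ has covariance at least $2\eta^2I$. We may therefore realise $(X,W)$ as $(X'+H,\,W'-H)$, where $(X',W')$ is centred Gaussian with i.i.d.\ rows, and $(X',W')$, $H$, $\xi$ are independent. Then
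\[
Z=X'+W',\qquad y=X'\theta+(H\theta+\xi).
\]
If $|\theta|_2=R$, the vector $H\theta+\xi$ is ${\cal N}(0,(\sigma^2+\eta^2R^2)I)$ and independent of $(X',W')$. Any estimator is a function of $(X',W',y)$, whose law we denote by $Q_\theta$. The rows of $X'$ have covariance $\Sigma-\eta^2I$, so for $\theta,\theta'\in\Theta(s,R)$,
\begin{equation}\label{KL}
{\cal K}(Q_\theta,Q_{\theta'})=\frac{\E|X'(\theta-\theta')|_2^2}{2(\sigma^2+\eta^2R^2)}\le\frac{\lambda_{\max}}{\min(\sigma^2,\eta^2)}\cdot\frac{n|\theta-\theta'|_2^2}{(R+1)^2}.
\end{equation}

The case $s=p$ is trivial, so let $s<p$. Put $k=s-1$, $m=\lfloor(p-1)/k\rfloor$ and $M=2m$. Then $M\ge\max(2,p/s)$. Choose $k$ disjoint blocks of size $m$ in $\{2,\dots,p\}$, and set $\delta=c_3(R+1)\sqrt{\log(p/s)/n}$. The hypothesis gives $k\delta^2\le2c_3^2\bar cR^2\le R^2$ for small $c_3>0$. Draw $\theta\in\Theta(s,R)$ as follows. Its first coordinate is $\sqrt{R^2-k\delta^2}$. Independently in each block, one coordinate is set to $\pm\delta$, uniformly among the $M$ possibilities. All other coordinates vanish.

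Say that $\hat T$ \emph{misses} a block $B$ if $|(\hat T-\theta)_B|_\infty\ge\delta/2$. Condition on $\theta$ outside $B$. The $M$ remaining candidates are within Euclidean distance $2\delta$ of each other. By \eqref{KL}, their divergences are at most $(\log M)/25$ for small $c_3$. Their mutual $\ell_\infty$-distances are at least $\delta$, so the $M$ events that $B$ is not missed are disjoint. By \eqref{fano}, $B$ is missed with probability at least $1-\frac12-\frac15=\frac3{10}$.

The number $N\le k$ of missed blocks thus has mean at least $3k/10$, and so $\bP[N\ge k/10]\ge1/5$. On this event $N\ge s/20$ and
\[
|\hat T-\theta|_q\ge N^{1/q}\delta/2\ge s^{1/q}\delta/40 .
\]
The supremum over $\theta$ is at least the average over our draw, which proves the theorem with $c_2=c_3/40$.\qed

\end{document}
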